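\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mean}{\mathfrak{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title[Inclusions between anisotropic Triebel-Lizorkin spaces]{Classification of the inclusions between inhomogeneous anisotropic Triebel-Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

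\begin{abstract}
This paper determines all inclusions $\F^\alpha_{p_1,q_1}(A)\subseteq \F^\beta_{p_2,q_2}(B)$ between inhomogeneous Triebel-Lizorkin spaces. The expansive matrices $A,B$ are arbitrary, $\alpha,\beta\in\R$ and $p_1,p_2,q_1,q_2\in(0,\infty]$, and all limiting cases are included. The criteria involve the singular values of $A^iB^{-j}$. As a consequence, outside the Lebesgue range, a single inclusion between spaces with equal parameters forces $A^*$ and $B^*$ to be coarsely equivalent. This strengthens the classification theorem of van Velthoven and Voigtlaender and extends it to $p=\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\in\mathrm{GL}(d,\R)$ be expansive, that is, all its eigenvalues have modulus greater than one, and put $a:=|\det A|$. Choose $\Phi,\varphi$ with $\widehat\Phi\in C_c^\infty(\R^d)$ and $\widehat\varphi\in C_c^\infty(\R^d\setminus\{0\})$ such that the Fourier transforms of $\varphi^A_0:=\Phi$ and $\varphi_i^A:=a^i\varphi(A^i\cdot)$, $i\in\N$, sum to one. For a sequence of functions $g=(g_i)_{i\in\N_0}$, let $\|g\|_{A,p,q}:=\|g\|_{L^p(\ell^q)}$ if $p<\infty$, and
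\[
 \|g\|_{A,\infty,q}:=\sup_{\ell\in\N_0,\,x\in\R^d}\Big(\fint_{x+A^{-\ell}\BB}\sum_{i\ge \ell}|g_i|^q\Big)^{1/q},
 \qquad \|g\|_{A,\infty,\infty}:=\sup_i\|g_i\|_{\infty},
\]
where $\BB$ is the Euclidean unit ball. For $\alpha\in\R$ and $p,q\in(0,\infty]$, the \emph{inhomogeneous Triebel-Lizorkin space} $\F^\alpha_{p,q}(A)$ consists of all $f\in\mathcal S'(\R^d)$ with
\[
 \|f\|_{\F^\alpha_{p,q}(A)}:=\|(a^{\alpha i}f*\varphi^A_i)_i\|_{A,p,q}<\infty;
\]
see \cite{BH,B07}. The scale contains $L^p=\F^0_{p,2}(A)$ for $1<p<\infty$ and the local Hardy spaces $h^p(A)=\F^0_{p,2}(A)$ for $p\le1$; see \cite[Proposition 3.1]{VV}.

Our aim is to decide, for a second expansive matrix $B$ and all parameters, whether
\begin{equation}\label{eq:incl}
 \F^\alpha_{p_1,q_1}(A)\subseteq\F^\beta_{p_2,q_2}(B).
\end{equation}
Earlier work on general matrices has mostly concerned \emph{equality} of spaces. This was settled for Hardy spaces in \cite{B03}, for Besov spaces in \cite{CF}, and for homogeneous Triebel-Lizorkin spaces in \cite{KVV}; see the survey \cite{BV}. The closest result is \cite[Theorem 1.1]{VV}. It states that, for $p<\infty$ and outside the Lebesgue range, $\F^\alpha_{p,q}(A)=\F^\alpha_{p,q}(B)$ if and only if $A^*$ and $B^*$ are \emph{coarsely equivalent}. By \cite[Lemma 4.10]{CF}, this notion amounts to
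\begin{equation}\label{eq:coarse}
 \sup_{i\in\N}\|B^{\lfloor\eps i\rfloor}A^{-i}\|<\infty,\qquad\text{where } b:=|\det B|,\quad \eps:=\ln a/\ln b .
\end{equation}
Embeddings of anisotropic Besov spaces into isotropic Sobolev spaces were studied in \cite{BF}. We are not aware of an earlier characterization of \eqref{eq:incl}, even for diagonal matrices.

For equal parameters, we obtain the following strengthening of \cite[Theorem 1.1]{VV}. Equality is replaced by a one-sided inclusion, and $p=\infty$ is allowed.

\begin{theorem}\label{thm:class}
For expansive $A,B\in\mathrm{GL}(d,\R)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\F^\alpha_{p,q}(A)\subseteq\F^\alpha_{p,q}(B)$ for some $(\alpha,p,q)\in\R\times(0,\infty]^2$ not in $\{0\}\times(1,\infty)\times\{2\}$;
\item[(ii)] $\F^\alpha_{p,q}(A)=\F^\alpha_{p,q}(B)$ for all $(\alpha,p,q)\in\R\times(0,\infty]^2$;
\item[(iii)] $A^*$ and $B^*$ are coarsely equivalent.
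\end{enumerate}
\end{theorem}

This is a consequence of the next two theorems, which together characterize \eqref{eq:incl}. For $z=(i,j)\in\N_0^2$, let $s_1\ge\dots\ge s_d$ be the singular values of $M_z:=A^iB^{-j}$. With $\sigma_s:=\max\{1/s-1,0\}$, define
\[
 e_z:=\prod_{k=1}^d\max\{1,s_k\},\qquad v_z:=\frac{a^i}{e_z},\qquad u_z:=\frac{b^{\beta j}}{a^{\alpha i}},\qquad
 w_z:=u_z\,v_z^{1/p_1-1/p_2}\,e_z^{\sigma_{p_1}}.
\]
Fix any sufficiently large $R=R(A,B)$, and let
\[
 \Gamma:=\{z\in\N_0^2:\ \|M_z\|\ge1/R\ \text{ and }\ \|M_z^{-1}\|\ge1/R\}.
\]

\begin{theorem}\label{thm:diff}
If $p_1>p_2$, then \eqref{eq:incl} fails. If $p_1<p_2$, then, regardless of $q_1$ and $q_2$, the inclusion \eqref{eq:incl} holds if and only if
\begin{enumerate}
\item[(i)] $\sup_i\sum_{j:(i,j)\in\Gamma}w_{ij}^{p_2}<\infty$, in case $p_1\le1$ and $p_2<\infty$;
\item[(ii)] $\sup_j\sum_{i:(i,j)\in\Gamma}w_{ij}^{p_1'}<\infty$, in case $p_1>1$ and $p_2=\infty$;
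\item[(iii)] $\sup_{z\in\Gamma}w_z<\infty$, in the remaining cases.
\end{enumerate}
\end{theorem}

For $p_1=p_2$, the answer is expressed through spectral data. For $x\ne0$, let
\[
 \lambda(x):=\lim_{n\to\infty}\frac{\ln|A^nx|}{n\ln a},\qquad \mu(x):=\lim_{n\to\infty}\frac{\ln|B^nx|}{n\ln b}.
\]
The sublevel sets of $\lambda$, with $0$ added, are sums of real generalized eigenspaces of $A$ and form a flag. The same holds for $\mu$ and $B$. As for any two flags, there is a basis $x_1,\dots,x_d$ such that each member of either flag is spanned by some of the $x_k$. Put $\lambda_k:=\lambda(x_k)$ and $\mu_k:=\mu(x_k)$, so that $\sum_k\lambda_k=\sum_k\mu_k=1$. Define
\[
 \gamma_-:=\min_k\frac{\lambda_k}{\mu_k},\qquad \gamma_+:=\max_k\frac{\lambda_k}{\mu_k},\qquad
 \kappa:=\sum_{k:\,\lambda_k=\gamma_+\mu_k}\mu_k,\qquad j_i^\pm:=\lfloor\gamma_\pm\eps i\rfloor .
\]
Either $\gamma_-<1<\gamma_+$ or $\gamma_-=\gamma_+=1$. Jordan blocks enter through the conditions
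\[
 (\mathrm b_+)\quad \sup_i\|A^iB^{-j_i^+}\|<\infty,\qquad\qquad (\mathrm b_-)\quad\sup_i\|B^{j_i^-}A^{-i}\|<\infty,
\]
both of which hold if $A$ and $B$ are diagonalizable over $\mathbb C$.

\begin{theorem}\label{thm:same}
Let $p_1=p_2=p\in(0,\infty]$. If $A^*$ and $B^*$ are coarsely equivalent, then \eqref{eq:incl} holds if and only if $\alpha>\beta$, or $\alpha=\beta$ and $q_1\le q_2$. If they are not, then \eqref{eq:incl} holds if and only if either
\begin{equation}\label{eq:leb}
 \alpha=\beta=0,\qquad 1<p<\infty,\qquad q_1\le2\le q_2,
\end{equation}
or both of the following conditions are satisfied.
\begin{enumerate}
\item[$(+)$] $\alpha\ge\gamma_+\beta$. In case of equality, $(\mathrm b_+)$ holds and
\[
 q_1\le q_2,\qquad \beta>\kappa\max\{\sigma_p,\sigma_{q_2}\},\qquad q_2=\infty\ \text{ if } p=\infty.
\]
\item[$(-)$] $\alpha-\sigma_p\ge\gamma_-(\beta-\sigma_p)$. In case of equality, $(\mathrm b_-)$ holds and
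\[
 q_2\ge p\ \text{ if }p<1,\qquad q_1\le1\le q_2\ \text{ if }p=1,\qquad q_2\ge\max\{1,q_1\}\ \text{ if }p>1.
\]
\end{enumerate}
\end{theorem}

For example, let $A=\diag(2,2)$ and $B=\diag(2,4)$, so that $\gamma_-=3/4$, $\gamma_+=3/2$ and $\kappa=1/3$. For $1\le p<\infty$ and $\beta>0$, the limiting inclusion $\F^{3\beta/2}_{p,q}(A)\subseteq\F^\beta_{p,q}(B)$ holds exactly when $3\beta>1/q-1$. For $p<1$ and any $q$, one has $\F^\alpha_{p,q}(A)\subseteq h^p(B)$ exactly when $4\alpha\ge1/p-1$.

The methods of \cite{KVV,VV} rest on each annulus of one frequency cover meeting boundedly many annuli of the other. This fails here, so we work with the two-parameter family of all intersections, indexed by $\Gamma$. Its geometry is described by comparing $M_z$ with a diagonal matrix (Lemma \ref{lem:diag}). For sufficiency, we adapt Temlyakov's inequality for hyperbolic crosses \cite{T} (see also \cite{HV}) to noncommuting dilations, and use an atomic decomposition in the manner of \cite{FJ}. For necessity, we use random signs as in \cite{KVV,VV}, and randomly translated sparse arrays of bumps. The latter idea goes back to Christ and Seeger \cite{CS}.

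Sections \ref{sec:matrices} and \ref{sec:spaces} contain the preparations on matrices and function spaces. Sufficiency is shown in Section \ref{sec:suff} and necessity in Section \ref{sec:nec}. Some standard facts are verified in the appendix.

\subsection*{Notation}
The components of $z$ are always called $i,j$, and $z$ is written as $ij$ in subscripts when convenient. Implicit constants may depend on $A,B,R$, the exponents and fixed Schwartz functions. The constants $c,C,D>0$ and $\theta\in(0,1)$ may change from line to line. We write $E_\xi(x):=\exp(2\pi\mathrm i\,\xi\cdot x)$, and the \emph{spectrum} of $f$ is the support of $\widehat f$. For a symmetric convex body $K$, the volume, polar body and gauge are denoted by $|K|$, $K^\circ$ and $|\cdot|_K$, and $\nu_K:=\one_K/|K|$. The functions $\psi_j^B$ are the analogues of $\varphi^A_i$ for $B$.

\section{Expansive matrices and singular values}\label{sec:matrices}

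This section describes the quantities $e_z,v_z$ and the set $\Gamma$.

\subsection{Volumes}
Let $D_z:=A^{-i}\BB+B^{-j}\BB$. Since $A^iD_z=\BB+M_z\BB$, we have $|D_z|\asymp1/v_z$. Moreover,
\[
 D_z^\circ=\{\xi:\ |(A^*)^{-i}\xi|+|(B^*)^{-j}\xi|\le1\},\qquad |D_z^\circ|\asymp v_z .
\]

\begin{lemma}\label{lem:vol}
If $z\in\Gamma$, $0\le\ell\le i$ and $0\le m\le j$, then
\[
 v_{\ell m}\lesssim\theta^{(i-\ell)+(j-m)}v_z\qquad\text{and}\qquad e_{\ell j}\lesssim1+\theta^{i-\ell}e_z .
\]
\end{lemma}

\begin{proof}
Since $\|A^{-n}\|,\|B^{-n}\|\lesssim\theta^n$, we have $s_k(M_{\ell j})\lesssim\theta^{i-\ell}s_k(M_z)$ and $s_k(M_z)\lesssim\theta^{j-m}s_k(M_{im})$. This gives the estimate for $e_{\ell j}$. As $s_1(M_z)\ge1/R$, it also gives $v_{im}\lesssim\theta^{j-m}v_z$. The formula $v_z=b^j/\prod_k\max\{1,1/s_k\}$ and the bound $s_d(M_z)\le R$ give $v_{\ell j}\lesssim\theta^{i-\ell}v_z$. Finally, $v_{\ell m}\lesssim\min\{v_{\ell j},v_{im}\}$.
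\end{proof}

\subsection{Comparison with diagonal matrices}
Let $M_z^0:=\diag(a^{i\lambda_k}b^{-j\mu_k})_{k=1}^d$, and define $e^0_z$ like $e_z$, with $M_z^0$ in place of $M_z$. In the next lemma, note that the lower bound has no polynomial loss.

\begin{lemma}\label{lem:diag}
Let $N(M)$ be one of $\|M\|$, $\|M^{-1}\|$ and $\prod_k\max\{1,s_k(M)\}$.
\begin{enumerate}
\item[(i)] $N(M^0_z)\lesssim N(M_z)\lesssim(1+|z|)^DN(M_z^0)$ for all $z\in\N_0^2$.
\item[(ii)] Let $\gamma>0$. If $N(M_z)\lesssim N(M_z^0)$ whenever $j=\lfloor\gamma\eps i\rfloor$, then, for all $z$,
\[ N(M_z)\lesssim(1+|j-\gamma\eps i|)^DN(M^0_z). \]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} The matrix $U_i$ with columns $a^{-i\lambda_k}A^ix_k$ has norm $\lesssim(1+i)^d$, and $|\det U_i|$ is a nonzero constant. Hence $U_i^{-1}$ also grows at most polynomially. The same is true of the matrix $V_j$ with columns $b^{-j\mu_k}B^jx_k$. Since $M_z=U_iM_z^0V_j^{-1}$, the numbers $N(M_z)$ and $N(M_z^0)$ agree up to a factor $C(1+|z|)^D$. If $A$ and $B$ are diagonalizable, this factor is bounded.

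\textbf{Step 2.} In each case, $N(M_z)=\|S^iT^jI\|$ for two commuting invertible operators $S,T$ on a finite-dimensional complex space of matrices, acting by left and right multiplication. For the third choice of $N$, use that it is the operator norm of $\bigwedge M$ on the exterior algebra. Decompose $I=\sum_nI_n$ into nonzero components in the joint generalized eigenspaces of $S$ and $T$. On the $n$-th of these, $S$ and $T$ are multiples of commuting unipotent operators $S_n$ and $T_n$. Therefore,
\[
 N(M_z)\asymp\sum_n\exp(\ell_n(z))\,\pi_n(z),\qquad \pi_n(z):=\|S_n^iT_n^jI_n\|,
\]
with real linear forms $\ell_n$. By unipotence, $\pi_n(z')\lesssim(1+|z-z'|)^D\pi_n(z)$. In a basis making $S_n$ and $T_n$ upper triangular, the last nonzero coordinate of $I_n$ is fixed by both. Thus $\pi_n\gtrsim1$.

The functions $\max_n\ell_n(z)$ and $\ln N(M^0_z)$ are positively homogeneous of degree one, and they differ by $O(\ln(2+|z|))$ by Step 1. So they coincide, and (i) follows.

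\textbf{Step 3.} Assume the hypothesis of (ii). If $\ell_n$ attains the maximum on the ray $j=\gamma\eps i$, then $\pi_n$ is bounded at the points $(i,\lfloor\gamma\eps i\rfloor)$. Hence $\pi_n(z)\lesssim(1+|j-\gamma\eps i|)^D$. Otherwise, $\ell_n(z)\le\ln N(M_z^0)-c|z|$ in a conic neighbourhood of the ray, which absorbs $\pi_n(z)$. Outside that neighbourhood, $|z|\lesssim|j-\gamma\eps i|$.
\end{proof}

For $i\ge1$ and $t=j/(\eps i)$, we have
\begin{equation}\label{eq:Lambda}
 u_z(e_z^0)^{\sigma_s}=a^{i\Lambda_s(t)},\qquad \Lambda_s(t):=\beta t-\alpha+\sigma_s\sum_k\max\{\lambda_k-t\mu_k,0\}.
\end{equation}
The function $\Lambda_s$ is convex and piecewise affine, with
\[
 \Lambda_s(\gamma_+)=\gamma_+\beta-\alpha,\qquad \Lambda_s(\gamma_-)=\gamma_-(\beta-\sigma_s)-(\alpha-\sigma_s).
\]
Its slope is $\beta-\sigma_s$ to the left of $\gamma_-$, it is $\beta-\kappa\sigma_s$ immediately to the left of $\gamma_+$, and it is $\beta$ to the right of $\gamma_+$. When $p_1=p_2=p$, we call $\gamma_\pm$ \emph{critical} if $\Lambda_p(\gamma_\pm)=0$. These are the cases of equality in $(\pm)$.

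\subsection{The index set}
If $i,j\ge1$ and $\varphi_i^A*\psi_j^B\ne0$, then some $\xi$ satisfies $|(A^*)^{-i}\xi|\asymp1\asymp|(B^*)^{-j}\xi|$. Only finitely many pairs with $i=0$ or $j=0$ have $\varphi_i^A*\psi_j^B\ne0$. Hence, for large $R$, all such pairs lie in $\Gamma$.

\begin{corollary}\label{cor:Gamma}
For large $R$, the following holds.
\begin{enumerate}
\item[(i)] $\Gamma$ contains the cone $\{z:j_i^-\le j\le j_i^+\}$, and every $z\in\Gamma$ satisfies
\[ j_i^--C\ln(2+i)\le j\le j_i^++C\ln(2+i). \]
\item[(ii)] $(\mathrm b_\pm)$ holds if and only if $\pm(j-j_i^\pm)$ is bounded above on $\Gamma$. In this case, $e_z\lesssim(1+|j-j_i^\pm|)^De_z^0$.
\item[(iii)] Coarse equivalence of $A^*$ and $B^*$ implies $\gamma_\pm=1$. If $\gamma_\pm=1$, it is equivalent to each of $(\mathrm b_+)$ and $(\mathrm b_-)$. If it fails, then $\Gamma$ contains arbitrarily large squares centred at points $(i,\lfloor\eps i\rfloor)$.
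\end{enumerate}
\end{corollary}

\begin{proof}
We have $\|M_z^0\|=\max_kb^{\lambda_k\eps i-\mu_kj}$, which is at least one if and only if $j\le\gamma_+\eps i$. Similarly, $\|(M^0_z)^{-1}\|\ge1$ if and only if $j\ge\gamma_-\eps i$. So (i) follows from Lemma \ref{lem:diag}(i).

Under $(\mathrm b_+)$, we have $\|M_z\|\lesssim\theta^{j-j_i^+}$ for $j\ge j_i^+$, which bounds $j-j_i^+$ on $\Gamma$. If $(\mathrm b_+)$ fails and $K\in\N$, then $z=(i,j_i^++K)$ satisfies $\|M_z\|\ge1$ for suitable $i$. Also $\|M_z^{-1}\|\ge1/R$ by Lemma \ref{lem:diag}(i), so $z\in\Gamma$. The argument for $(\mathrm b_-)$ is symmetric. At $(i,j_i^+)$, condition $(\mathrm b_+)$ gives $e_z\asymp1\asymp e_z^0$. At $(i,j_i^-)$, condition $(\mathrm b_-)$ gives $e_z\asymp a^i/b^j\asymp e_z^0$. Lemma \ref{lem:diag}(ii) now completes the proof of (ii).

For $j=\lfloor\eps i\rfloor$, we have $|\det M_z|\asymp1$. So $\|M_z\|$ and $\|M_z^{-1}\|$ are bounded or unbounded along the same subsequences. Together with \eqref{eq:coarse} and Lemma \ref{lem:diag}(i), this gives (iii).
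\end{proof}

\section{Anisotropic inhomogeneous function spaces}\label{sec:spaces}

This section reduces the sufficiency part of our theorems to estimates for a positive operator.

\subsection{Kernels}
Let $\MM_A$ be the Hardy-Littlewood maximal operator for the sets $x+A^n\BB$, $n\in\Z$. By the Fefferman-Stein inequality \cite[Theorem 2.5]{BH}, it is bounded on $L^p(\ell^q)$ for $1<p<\infty$ and $1<q\le\infty$. It is trivially bounded on $L^\infty$.

For symmetric convex bodies $K$ and $K'$, we have $|K\cap K'|\,|K+K'|\asymp|K|\,|K'|$. Indeed, John's theorem reduces this to ellipsoids, which can be diagonalized simultaneously. Consequently,
\begin{equation}\label{eq:nu}
 \nu_K*\nu_{K'}\lesssim\nu_{K+K'}\lesssim\nu_{2K}*\nu_{2K'} .
\end{equation}
Put $k_K:=|K|^{-1}(1+|\cdot|_K)^{-L}$ with $L$ large. An inequality with such kernels on both sides means the following: for every large exponent $L$ on the right, it holds for all sufficiently large exponents on the left. Applying \eqref{eq:nu} to dyadic dilates of $K$ and $K'$ gives
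\begin{equation}\label{eq:k}
 k_K*k_{K'}\lesssim k_{K+K'}\lesssim k_K*k_{K'} .
\end{equation}
Also $k_K^s\lesssim|K|^{1-s}k_K$ for $s>0$. Write $k_i^A$, $k_j^B$ and $k_z$ for the kernels of $A^{-i}\BB$, $B^{-j}\BB$ and $D_z$. Then $k_i^A*h\lesssim\MM_Ah$ for $h\ge0$, and hence
\begin{equation}\label{eq:max}
 k_z*h\lesssim\MM_A\MM_Bh .
\end{equation}

\subsection{Basic properties}
The next lemma is standard for $p<\infty$. A proof covering $p=\infty$ is given in the appendix.

\begin{lemma}\label{lem:basic}
Let $p,q\in(0,\infty]$ and $\rho>1$, and let $f_i$ have spectrum in $\{|(A^*)^{-i}\xi|\le\rho\}$.
\begin{enumerate}
\item[(i)] For large $L$, the functions $f_i^*:=\sup_y|f_i(\cdot-y)|(1+|A^iy|)^{-L}$ satisfy
\[ \sup_i\|f_i\|_p\lesssim\|(f_i^*)\|_{A,p,q}\lesssim\|(f_i)\|_{A,p,q}. \]
\item[(ii)] If only finitely many $f_i$ are nonzero, and their spectra also lie in $\{|(A^*)^{-i}\xi|\ge1/\rho\}$, then $\|\sum_if_i\|_{\F^\alpha_{p,q}(A)}\lesssim\|(a^{\alpha i}f_i)\|_{A,p,q}$.
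\item[(iii)] If $\widehat\phi\in C_c^\infty(\R^d\setminus\{0\})$ and $\phi^A_i:=a^i\phi(A^i\cdot)$, then $\|(a^{\alpha i}f*\phi_i^A)\|_{A,p,q}\lesssim\|f\|_{\F^\alpha_{p,q}(A)}$.
\item[(iv)] The spaces $\F^\alpha_{p,q}(A)$ increase with $q$, and every inclusion \eqref{eq:incl} is continuous.
\end{enumerate}
\end{lemma}

\subsection{A positive operator}
A \emph{step sequence} is a sequence $g=(g_i)$ in which $g_i\ge0$ is constant on each cube $A^{-i}(n+[0,1)^d)$, $n\in\Z^d$. These are the \emph{cubes of scale $i$}. For step sequences, $\|g_i\|_p\lesssim\|g\|_{A,p,q}$, and therefore $\|g\|_{A,p,\tilde q}\lesssim\|g\|_{A,p,q}$ for $q\le\tilde q$. Moreover,
\begin{equation}\label{eq:step}
 k_z*g_i\lesssim e_z^{\sigma_s}(k_z*g_i^s)^{1/s},\qquad 0<s<\infty .
\end{equation}
For $s\ge1$, this is H\"older's inequality. For $s<1$, use that $k_z*\one_Q\asymp a^{-i}k_z(\cdot-x_Q)$ for a cube $Q\ni x_Q$ of scale $i$, together with $\ell^s\subseteq\ell^1$ and $k_z^s\lesssim v_z^{s-1}k_z$.

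For $\Delta\subseteq\Gamma$, define
\[
 (T_\Delta g)_j:=\sum_{i:\,z\in\Delta}u_z\,k_z*g_i .
\]
Given $f\in\F^\alpha_{p_1,q_1}(A)$, let $g_i$ be the supremum of $a^{\alpha i}|f*\varphi_i^A|$ on each cube of scale $i$. By Lemma \ref{lem:basic}(i), $\|g\|_{A,p_1,q_1}\lesssim\|f\|_{\F^\alpha_{p_1,q_1}(A)}$. We have $f*\psi_j^B=\sum_{i:z\in\Gamma}f*\varphi^A_i*\psi^B_j$, as well as $g_i\lesssim k_i^A*g_i$ and $|\psi_j^B|\lesssim k_j^B$. So \eqref{eq:k} yields $b^{\beta j}|f*\psi_j^B|\lesssim(T_\Gamma g)_j$ for every $L$. Thus \eqref{eq:incl} follows once the estimate
\begin{equation}\label{eq:T}
 \|T_\Delta g\|_{B,p_2,q_2}\lesssim\|g\|_{A,p_1,q_1}\qquad\text{for all step sequences } g
\end{equation}
is known, for large $L$, for each member $\Delta$ of a finite partition of $\Gamma$.

\section{Sufficient conditions for inclusion}\label{sec:suff}

This section proves that the conditions in Theorems \ref{thm:diff} and \ref{thm:same} imply \eqref{eq:incl}.

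\subsection{Auxiliary results}
The first lemma is our version of Temlyakov's inequality.

\begin{lemma}\label{lem:tem}
Let $0<p<r<\infty$ and $q>0$. Let $F_z\ge0$, $z\in\Gamma$, satisfy $F_z(x+y)\le CF_z(x)$ for all $x\in\R^d$ and $y\in D_z$. Then
\[
 \|(F_z)\|_{L^r(\ell^q(\Gamma))}\lesssim\|(X_z)\|_{\ell^r(\Gamma)},\qquad X_z:=v_z^{1/p-1/r}\|F_z\|_p .
\]
\end{lemma}

\begin{proof}
Let $z,z'\in\Gamma$, and let $z''$ be their componentwise minimum. Then $D_{z''}\subseteq D_z+D_{z'}$, and $v_{z''}\lesssim\theta^{|z-z'|}(v_zv_{z'})^{1/2}$ by Lemma \ref{lem:vol}. Since $F_z^p\lesssim F_z^p*\nu_{D_z}$, we get $\|F_z\|_\infty\lesssim v_z^{1/p}\|F_z\|_p$, and \eqref{eq:nu} gives
\[
 \int F_z^pF_{z'}^p\lesssim v_{z''}\|F_z\|_p^p\|F_{z'}\|_p^p .
\]
Hence the estimate
\[
 \|F_zF_{z'}\|_s\lesssim(v_zv_{z'})^{1/p-1/(2s)}\|F_z\|_p\|F_{z'}\|_p
\]
holds for $s=\infty$, and it holds for $s=p$ with an additional factor $\theta^{|z-z'|}$. For $s=p/2$, it is the Cauchy-Schwarz inequality. By log-convexity of the $L^s$-norms, we obtain
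\[
 \|F_zF_{z'}\|_{r/2}\lesssim\theta^{|z-z'|}X_zX_{z'} .
\]
After decreasing $q$, we may assume that $r/q=n\ge2$ is an integer. H\"older's inequality with $\binom n2$ factors gives
\[
 \int\prod_{k=1}^nF_{z_k}^q\le\prod_{k<l}\|F_{z_k}F_{z_l}\|_{r/2}^{q/(n-1)}\lesssim\prod_{k<l}\theta^{|z_k-z_l|}\sum_{k=1}^nX_{z_k}^r .
\]
It remains to sum over $z_1,\dots,z_n\in\Gamma$.
\end{proof}

The hypothesis of Lemma \ref{lem:tem} holds for $F_z=k_z*h_z$ with any $h_z\ge0$. For $1<r<p<\infty$ and $G\ge0$, it follows that
\[
 \sum_z\int(k_z*G)h_z\le\|G\|_r\Big\|\sum_zk_z*h_z\Big\|_{r'}\lesssim\|G\|_r\big\|(v_z^{1/r-1/p}\|h_z\|_{p'})\big\|_{\ell^{r'}} .
\]
By duality,
\begin{equation}\label{eq:dual}
 \big\|(v_z^{1/p-1/r}\|k_z*G\|_p)\big\|_{\ell^r(\Gamma)}\lesssim\|G\|_r,\qquad 1<r<p<\infty .
\end{equation}

A \emph{$p$-atom of scale $\ell\in\N_0$} is a sequence $h$ with $h_i=0$ for $i<\ell$ and $h_i=a^{\ell/p}\one_{x_0+CA^{-\ell}\BB}$ for $i\ge\ell$. For such an atom, \eqref{eq:k} gives $k_z*h_i\lesssim a^{\ell(1/p-1)}k_{\ell j}(\cdot-x_0)$. Hence
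\begin{equation}\label{eq:atom}
 \|k_z*h_i\|_r\lesssim a^{\ell(1/p-1)}v_{\ell j}^{1-1/r},\qquad i\ge\ell,\quad 0<r<\infty .
\end{equation}

\begin{lemma}\label{lem:atoms}
Let $p<\infty$, and let $g$ be a step sequence with $G:=\sup_ig_i\in L^p$. Then $g\le\sum_nc_nh^{(n)}$ with $p$-atoms $h^{(n)}$ and $\sum_nc_n^p\lesssim\|G\|_p^p$.
\end{lemma}

\begin{proof}
For $m\in\Z$, consider the cubes of any scale $i$ on which $2^m<g_i\le2^{m+1}$. For $i=0,1,\dots$, select those that miss all cubes selected at earlier scales. The selected cubes are disjoint and lie in $\{G>2^m\}$. Each cube under consideration meets a selected cube $P$ of some scale $\ell\le i$, and therefore lies in $x_P+CA^{-\ell}\BB$. Attach to $P$ the corresponding atom, with coefficient $2^{m+1}|P|^{1/p}$. The claim follows from $\sum_m2^{mp}|\{G>2^m\}|\lesssim\|G\|_p^p$.
\end{proof}

\subsection{The case $p_1<p_2$}

\begin{proposition}\label{prop:suffdiff}
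If $p_1<p_2$, then the condition in Theorem \ref{thm:diff} implies \eqref{eq:incl}.
\end{proposition}

\begin{proof}
We may assume that $q_1=\infty$ and $q_2\le1$. Let $g$ be a step sequence, and let $G:=\sup_ig_i$. Choose $p\in(p_1,p_2)$, with $p>1$ if $p_2=\infty$. Put $X_z:=u_zv_z^{1/p-1/p_2}\|k_z*g_i\|_p$.

\textbf{Step 1.} We claim that $\|T_\Gamma g\|_{B,p_2,q_2}\lesssim\|X\|$. Here $\|X\|$ is the $\ell^{p_2}(\Gamma)$-norm if $p_2<\infty$, and $\|X\|:=\sup_j\sum_iX_{ij}$ if $p_2=\infty$. The first case follows from Lemma \ref{lem:tem}. In the second case, let $P=x+B^{-m}\BB$ and $j\ge m$. From $(k_z*g_i)^p\lesssim(k_z*g_i)^p*\nu_{D_z}$, \eqref{eq:nu} and Lemma \ref{lem:vol}, we get
\[
 \fint_P(u_zk_z*g_i)^p\lesssim v_{im}\,u_z^p\,\|k_z*g_i\|_p^p\lesssim\theta^{j-m}X_z^p .
\]
By the inequalities of H\"older and Minkowski, $\fint_P(T_\Gamma g)_j^{q_2}\lesssim\theta^{j-m}\|X\|^{q_2}$. Summing over $j\ge m$ proves the claim.

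\textbf{Step 2.} Let $p_1>1$. Then $X_z\le w_zY_z$ with $Y_z:=v_z^{1/p-1/p_1}\|k_z*G\|_p$, and $\|Y\|_{\ell^{p_1}}\lesssim\|G\|_{p_1}$ by \eqref{eq:dual}. If $p_2<\infty$, use (iii) and $\ell^{p_1}\subseteq\ell^{p_2}$. If $p_2=\infty$, use (ii) and H\"older's inequality. In both cases, $\|X\|\lesssim\|G\|_{p_1}$.

\textbf{Step 3.} Let $p_1\le1$, so that $w_z=u_za^{i(1/p_1-1)}v_z^{1-1/p_2}$. The functional $g\mapsto\|X\|^{p_1}$ is monotone and countably subadditive. By Lemma \ref{lem:atoms}, it suffices to bound it on $p_1$-atoms. For an atom of scale $\ell$ and for $i\ge\ell$, \eqref{eq:atom} gives
\[
 X_z\lesssim w_z\,a^{-(i-\ell)(1/p_1-1)}(v_{\ell j}/v_z)^{1-1/p}\lesssim\theta^{i-\ell}w_z .
\]
For $p>1$, the last step is Lemma \ref{lem:vol}. For $p\le1$, it follows from $v_z\lesssim a^{i-\ell}v_{\ell j}$ and $p>p_1$. Now (i) or (iii) yields $\|X\|\lesssim1$.
\end{proof}

\subsection{The case $p_1=p_2$}

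\begin{lemma}\label{lem:band}
Let $\Delta\subseteq\Gamma$, $\gamma>0$ and $s\in(0,\infty]$. Suppose that $u_ze_z^{\sigma_s}\lesssim\theta^{|j-\gamma\eps i|}$ on $\Delta$. Then $\|T_\Delta g\|_{B,p,q}\lesssim\|g\|_{A,p,q}$ for step sequences $g$ in each of the following cases:
\begin{enumerate}
\item[(i)] $p<\infty$ and $s<\min\{p,q\}$;
\item[(ii)] $s=q\le p<\infty$;
\item[(iii)] $s=p=q=\infty$;
\item[(iv)] $s=q<p=\infty$ and $\sup_i\|B^{\lfloor\gamma\eps i\rfloor}A^{-i}\|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $(\theta^{|j-\gamma\eps i|})$ is bounded on every $\ell^q$. This gives (iii). Together with \eqref{eq:step}, \eqref{eq:max} and the Fefferman-Stein inequality, it also gives (i). If $s=q<\infty$, then \eqref{eq:step} yields
\begin{equation}\label{eq:q}
 (T_\Delta g)_j^q\lesssim\sum_i\theta^{|j-\gamma\eps i|}\,k_z*g_i^q .
\end{equation}
For (ii), sum over $j$ and integrate against $0\le h\in L^{(p/q)'}$. By \eqref{eq:max}, the result is $\lesssim\int\sum_ig_i^q\,\MM_A\MM_Bh$, as required.

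For (iv), let $\|g\|_{A,\infty,q}=1$, so that $g_i\lesssim1$. Fix $P=x+B^{-\ell}\BB$, and let $m$ be the least integer with $\gamma\eps m\ge\ell$. We sum \eqref{eq:q} over $j\ge\ell$ and average over $P$. The terms with $i<m$ contribute at most $C\sum_{i<m}\sum_{j\ge\ell}\theta^{j-\gamma\eps i}\lesssim1$. For $i\ge m$, the hypothesis gives $A^{-i}\BB\subseteq CB^{-\ell}\BB$, so that $D_z\subseteq CB^{-\ell}\BB$. Hence
\[
 \fint_Pk_z*g_i^q\lesssim(k_\ell^B*g_i^q)(x)\lesssim(k^B_\ell*\nu_{A^{-m}\BB}*g_i^q)(x).
\]
These terms have a bounded sum, because $\nu_{A^{-m}\BB}*\sum_{i\ge m}g_i^q\le1$.
\end{proof}

\begin{proposition}\label{prop:suffsame}
If $p_1=p_2=p$, then the conditions in Theorem \ref{thm:same} imply \eqref{eq:incl}.
\end{proposition}

\begin{proof}
In case \eqref{eq:leb}, we have $\F^0_{p,q_1}(A)\subseteq L^p\subseteq\F^0_{p,q_2}(B)$. In the other cases, we verify \eqref{eq:T}. Recall that now $w_z=u_ze_z^{\sigma_p}$.

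\textbf{Step 1.} \emph{(Exponential decay.)} By \eqref{eq:step}, or trivially if $p=\infty$, we have $\|u_zk_z*g_i\|_p\lesssim w_z\|g\|_{A,p,q_1}$. There are $O(1+i)$ points of $\Gamma$ with first coordinate $i$. Hence \eqref{eq:T} holds for all $q_1,q_2$ whenever $w_z\lesssim\theta^i$ on $\Delta$.

\textbf{Step 2.} \emph{(Coarsely equivalent matrices.)} By Corollary \ref{cor:Gamma}, we have $|j-\eps i|\lesssim1$, $e_z\asymp1$ and $u_z\asymp a^{(\beta-\alpha)i}$ on $\Gamma$. If $\alpha>\beta$, apply Step 1. If $\alpha=\beta$ and $q_1\le q_2$, apply Lemma \ref{lem:band} with $\gamma=1$ and $q=q_2$.

\textbf{Step 3.} \emph{(Partition of $\Gamma$.)} Suppose now that $A^*$ and $B^*$ are not coarsely equivalent, and that $(+)$ and $(-)$ hold. Then $\Lambda_p(\gamma_\pm)\le0$. If one of $\gamma_\pm$ is critical, then $\gamma_-<\gamma_+$ by Corollary \ref{cor:Gamma}(iii). Either $\Lambda_p(\gamma_+)<0$, or the slope $\beta-\kappa\sigma_p$ is positive. By convexity, $\Lambda_p<0$ on $(\gamma_-,\gamma_+)$.

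Let $\eta>0$ be small. If $\gamma_\pm$ is critical, put
\[
 \Gamma_\pm:=\{z\in\Gamma:\ |j-\gamma_\pm\eps i|<\eta\eps i\},
\]
and otherwise put $\Gamma_\pm:=\emptyset$. On the rest of $\Gamma$, we have $w_z\lesssim\theta^i$ by Lemma \ref{lem:diag}(i), Corollary \ref{cor:Gamma}(i) and \eqref{eq:Lambda}. So Step 1 applies there.

\textbf{Step 4.} \emph{(The set $\Gamma_+$.)} Let $\gamma_+$ be critical. If $p<\infty$, then $(+)$ allows us to choose $s<\min\{1,p,q_2\}$ with $\beta>\kappa\sigma_s$. If $p=\infty$, then $q_2=\infty$ and $\beta>0$, and we take $s=\infty$. In both cases, $\Lambda_s$ vanishes at $\gamma_+$ and has positive slope just to the left of it. By $(\mathrm b_+)$, Corollary \ref{cor:Gamma}(ii) and \eqref{eq:Lambda}, we get $u_ze_z^{\sigma_s}\lesssim\theta^{|j-\gamma_+\eps i|}$ on $\Gamma_+$. Since $q_1\le q_2$, part (i) or (iii) of Lemma \ref{lem:band} with $q=q_2$ gives \eqref{eq:T}.

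\textbf{Step 5.} \emph{(The set $\Gamma_-$.)} Let $\gamma_-$ be critical. Then $\Lambda_p$ has negative slope just to the right of $\gamma_-$. As in Step 4, $(\mathrm b_-)$ gives $w_z\lesssim\theta^{|j-\gamma_-\eps i|}$ on $\Gamma_-$.

If $p\ge1$, then $w_z=u_ze_z^{\sigma_s}$ for every $s\ge1$, and $(-)$ allows us to apply Lemma \ref{lem:band} as follows. For $p=1$, use (ii) with $q=1$. For $1<p<\infty$, take $q=q_2$, and use (i) with $s=1$ if $q_2>1$ and (ii) if $q_2=1$. For $p=\infty$, use (iii) or (iv) with $q=q_2$.

If $p<1$, it suffices to treat $q_1=\infty$ and $q_2=p$. By Lemma \ref{lem:atoms}, we need only consider a $p$-atom $h$, say of scale $\ell$. On $\Gamma_-$, we have $e_z\gtrsim e^0_z\gtrsim\theta^{-i}$, because $\gamma_-+\eta<\gamma_+$. Hence \eqref{eq:atom} and Lemma \ref{lem:vol} give, for $i\ge\ell$,
\[
 \|u_zk_z*h_i\|_p\lesssim u_ze_{\ell j}^{\sigma_p}\lesssim w_z\,(e_z^{-1}+\theta^{i-\ell})^{\sigma_p}\lesssim\theta^{|j-\gamma_-\eps i|}\,\theta^{i-\ell}.
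\]
The sum of the $p$-th powers over $z\in\Gamma_-$ is bounded uniformly in $\ell$.
\end{proof}

\section{Necessary conditions for inclusion}\label{sec:nec}

Throughout this section, we assume that \eqref{eq:incl} holds.

\subsection{General notation}
For $z\in\Gamma$, the function $|M_z^*\,\cdot|$ takes all values in $[s_d,s_1]$ on the unit sphere. So we can fix $\xi_z\in\R^d$ with
\[
 |(A^*)^{-i}\xi_z|=1\qquad\text{and}\qquad 1/R\le|(B^*)^{-j}\xi_z|\le R .
\]
Let $\widehat\phi\ge0$ be smooth, equal to one on $\{1/(2R)\le|\xi|\le2R\}$, and supported in $\{1/(3R)\le|\xi|\le3R\}$. Let $\widehat\chi\ge0$ be smooth and supported in a sufficiently small ball $c_0\BB$, with $\widehat\chi(0)=1$. Define $\phi_i^A,\phi_j^B,\chi_i^A,\chi_j^B$ for $i,j\ge0$ as in Lemma \ref{lem:basic}(iii), and put $\phi_z:=\phi_i^A*\phi^B_j$.

A family $(f_i)$ is \emph{admissible} if only finitely many $f_i$ are nonzero and $f_i$ has spectrum in the open set $\{1/(4R)<|(A^*)^{-i}\xi|<4R\}$. For such a family, put
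\[
 S_j:=\Big(\sum_iu_{ij}^2\,|f_i*\phi_j^B|^2\Big)^{1/2}.
\]
The mean value of an almost periodic function $H$ is denoted by $\mean(H)$.

\subsection{Auxiliary results}

\begin{lemma}\label{lem:master}
Every admissible family satisfies
\begin{equation}\label{eq:master}
 \|(S_j)\|_{B,p_2,q_2}\lesssim\|(f_i)\|_{A,p_1,q_1}.
\end{equation}
If $p_1=p_2=p<\infty$ and the $f_i$ are trigonometric polynomials, then
\begin{equation}\label{eq:mean}
 \mean\big(\|(S_j)\|_{\ell^{q_2}}^p\big)\lesssim\mean\big(\|(f_i)\|^p_{\ell^{q_1}}\big).
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:incl} and Lemma \ref{lem:basic} to $\sum_i\pm a^{-\alpha i}f_i$. With $t=\min\{1,p_2,q_2\}$, the functional $F\mapsto\||F|^{1/t}\|_{B,p_2,q_2}^t$ is a norm. Averaging over the signs and using Khintchine's inequality gives \eqref{eq:master}.

For \eqref{eq:mean}, apply \eqref{eq:master} to $f_i\,\chi(\eta\,\cdot)$ with small $\eta>0$. For every $L$, we have
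\[
 (f_i\,\chi(\eta\,\cdot))*\phi_j^B=(f_i*\phi^B_j)\,\chi(\eta\,\cdot)+O\big(\eta(1+\eta|\cdot|)^{-L}\big),
\]
and only finitely many $j$ contribute. Take $p$-th powers, multiply by $\eta^d$, and let $\eta\to0$.
\end{proof}

We use two elementary observations. First, suppose that $\widehat F\ge0$ is supported in $\xi+CD_z^\circ$ and that $\int\widehat F\gtrsim v_z$. Taking the real part of $E_{-\xi}F$ shows that
\begin{equation}\label{eq:pos}
 |F|\gtrsim v_z\quad\text{on }(8C)^{-1}D_z .
\end{equation}
For $z\in\Gamma$, this applies to $\phi_z$ and to $\phi_z*\phi_j^B$, whose Fourier transforms equal one on $\xi_z+(2R)^{-1}D_z^\circ$. Also $|\phi_z|\lesssim k_z$ by \eqref{eq:k}.

Second, for fixed $i$, $r<\infty$ and $c_j\ge0$, we have
\begin{equation}\label{eq:nest}
 \Big\|\sup_{j:\,z\in\Gamma}c_j\one_{cD_z}\Big\|_r^r\gtrsim\sum_{j:\,z\in\Gamma}c_j^r/v_z .
\end{equation}
Indeed, by Lemma \ref{lem:vol}, the volumes of the sets $cD_z$ decrease geometrically in $j$. So if $j$ is restricted to a residue class modulo a large constant, each of these sets has half of its volume outside all later ones.

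\begin{lemma}\label{lem:column}
For fixed $j$, for $p,q\in(0,\infty]$ and $c_i\ge0$, we have
\[
 \big\|(c_ik_z/v_z)_{i:\,z\in\Gamma}\big\|_{A,p,q}\lesssim\big\|(c_iv_z^{-1/p})_{i:\,z\in\Gamma}\big\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
For $p<\infty$, this follows from Lemma \ref{lem:tem}. The case $p=q=\infty$ is trivial. For $q<p=\infty$ and $i\ge\ell$, we have $\fint_{x+A^{-\ell}\BB}(k_z/v_z)^q\lesssim v_{\ell j}/v_z\lesssim\theta^{i-\ell}$ by \eqref{eq:k} and Lemma \ref{lem:vol}.
\end{proof}

The next lemma is the source of the restrictions on $q_2$ below $\min\{1,p\}$.

\begin{lemma}\label{lem:comb}
Let $p_1=p_2=p$, and let $\delta_i>0$ satisfy $\sum_i\delta_i\le1$. Let $\LL_i$ be a lattice with an orthogonal basis of vectors of length at least $1/(5R)$ and with covolume $\asymp1/\delta_i$. Suppose that
\[
 f_i(x)=h_i\,E_{\zeta_i}(x)\sum_{y\in\LL_i}\omega(A^ix-y),\qquad \omega\in\{\phi,\chi\},\quad h_i\ge0,\quad\zeta_i\in\R^d,
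\]
defines an admissible family. Then, with $t:=\min\{1,p,q_2\}$,
\[
 \Big\|\Big(\max_iu_{ij}\,\mean(|f_i*\phi^B_j|^t)^{1/t}\Big)_j\Big\|_{\ell^{q_2}}\lesssim\big\|(h_i\delta_i^{1/p})\big\|_{\ell^p}.
\]
\end{lemma}

\begin{proof}
By Poisson summation, the $f_i$ are trigonometric polynomials. By Minkowski's inequality, the left-hand side is at most $\mean(\|(S_j)\|_{\ell^{q_2}}^t)^{1/t}$. It does not change if the $f_i$ are translated individually. For each $s>0$, we have
\[
 |f_i(x)|^s\lesssim h_i^s\sum_{y\in\LL_i}(1+|A^ix-y|)^{-d-1}.
\]

Let $p<\infty$. Take independent $\tau_i$, uniformly distributed on a period cell of $A^{-i}\LL_i$. Apply \eqref{eq:mean} to $f_i(\cdot+\tau_i)$ and take expectations. The $p$-th power of the left-hand side is then $\lesssim\EE\|(X_i)\|_{\ell^{q_1}}^p$, where the variables $X_i:=|f_i(\tau_i)|$ are independent and satisfy $\EE X_i^s\lesssim h_i^s\delta_i$. If $q_1\ge p$, this expectation is at most $\sum_i\EE X_i^p$. If $q_1<p$, then Rosenthal's inequality \cite{Ro} for independent nonnegative variables gives
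\[
 \EE\Big(\sum_iX_i^{q_1}\Big)^{p/q_1}\lesssim\Big(\sum_i\EE X_i^{q_1}\Big)^{p/q_1}+\sum_i\EE X_i^p\lesssim\sum_ih_i^p\delta_i .
\]
The last step uses H\"older's inequality and $\sum_i\delta_i\le1$.

Let $p=\infty$. By \eqref{eq:master}, it suffices to show that $\|(f_i)\|_{A,\infty,q_1}\lesssim\max_ih_i$, which is clear for $q_1=\infty$. Let $n_k$ be the side lengths of $\LL_i$. The average of $\sum_y(1+|\cdot-y|)^{-d-1}$ over a ball of radius $\rho\gtrsim1$ is $\lesssim\prod_k(1/n_k+1/\rho)\lesssim\delta_i+1/\rho$. For $i\ge\ell$, the ellipsoid $A^{i-\ell}\BB$ contains a ball of radius $c\theta^{\ell-i}$. Thus $\fint_{x+A^{-\ell}\BB}|f_i|^{q_1}\lesssim h_i^{q_1}(\delta_i+\theta^{i-\ell})$, and we sum over $i\ge\ell$.
\end{proof}

\subsection{Conditions on the weight}

\begin{proposition}\label{prop:weight}
We have $p_1\le p_2$, and $w$ is bounded on $\Gamma$. Moreover, conditions (i) and (ii) of Theorem \ref{thm:diff} hold in their respective ranges, also when $p_1=p_2$.
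\end{proposition}

\begin{proof}
Let $f_0$ be a sum of $N$ widely separated translates of $\phi$. If $p_2<\infty$, then \eqref{eq:master} gives $N^{1/p_2}\lesssim N^{1/p_1}$. Hence $p_1\le p_2$.

Let $z\in\Gamma$. Apply \eqref{eq:master} to the single function $f_i=\phi_z$ if $p_1>1$, and to $f_i=\phi^A_i$ if $p_1\le1$. By \eqref{eq:pos}, the left-hand side is $\gtrsim u_zv_z^{1-1/p_2}$. The right-hand side is $\lesssim v_z^{1-1/p_1}$, respectively $\lesssim a^{i(1-1/p_1)}$. So $w_z\lesssim1$.

For $f_i=\phi_i^A$, we have $S_j\gtrsim u_zv_z\one_{cD_z}$ for all $j$ with $z\in\Gamma$ at once. Thus \eqref{eq:nest} gives (i).

For (ii), fix $j$ and let $f:=\sum_{i:z\in\Gamma}c_ia^{-\alpha i}\phi_z/v_z$ with $c_i\ge0$. By Lemmas \ref{lem:basic} and \ref{lem:column},
\[
 \sum_ic_iu_z\lesssim b^{\beta j}(f*\phi_j^B)(0)\lesssim\|f\|_{\F^\beta_{\infty,q_2}(B)}\lesssim\|f\|_{\F^\alpha_{p_1,q_1}(A)}\lesssim\|(c_iv_z^{-1/p_1})\|_{\ell^{p_1}} .
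\]
Now (ii) follows by duality.
\end{proof}

\subsection{The case $p_1=p_2$}

\begin{proposition}\label{prop:necsame}
If $p_1=p_2=p$, then the conditions in Theorem \ref{thm:same} hold.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:diag}(i) and \eqref{eq:Lambda}, we have $w_z\gtrsim a^{i\Lambda_p(j/(\eps i))}$. As $w$ is bounded on $\Gamma$, it follows that $\Lambda_p\le0$ on $[\gamma_-,\gamma_+]$.

Fix $n_0\ge1/(\gamma_-\eps)$ in $\N$. A \emph{chain} on $\gamma_\pm$ is a set of $N$ points $z=(i,j_i^\pm)$ with $i=\ell,\ell+n_0,\dots,\ell+(N-1)n_0$. Their second coordinates are distinct. We always take $\ell$ large depending on $N$, and then let $N\to\infty$. If $\gamma_\pm$ is critical, then $w_z\asymp1$ on chains.

\textbf{Step 1.} \emph{(Comparison of $q_1$ and $q_2$.)} Suppose that $\gamma_+$ is critical, or that $\gamma_-$ is critical and $p\ge1$. Then $u_z\asymp1$ on the corresponding chains. Take $f_i=E_{\xi_z}$ for $z$ in a chain. By \eqref{eq:mean}, or by \eqref{eq:master} if $p=\infty$, we get $N^{1/q_2}\lesssim N^{1/q_1}$. Hence $q_1\le q_2$.

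This settles the coarsely equivalent case, in which $\gamma_\pm=1$ and $\Lambda_p(1)=\beta-\alpha$. From now on, $A^*$ and $B^*$ are not coarsely equivalent.

\textbf{Step 2.} \emph{(The degenerate case.)} Suppose that $\Lambda_p\equiv0$ on $[\gamma_-,\gamma_+]$. We show \eqref{eq:leb}. If $\gamma_-<\gamma_+$, then $w_z\gtrsim1$ on the cone in Corollary \ref{cor:Gamma}(i), and $\alpha=\beta=0$ in case $p\ge1$. If $\gamma_\pm=1$, then $\alpha=\beta$, and $w_z\ge(b^j/a^i)^\alpha$ is bounded on the squares in Corollary \ref{cor:Gamma}(iii). This forces $\alpha=\beta=0$.

In either case, $w_z\gtrsim1$ on arbitrarily large squares contained in $\Gamma$. By Proposition \ref{prop:weight}, this excludes $p\le1$ and $p=\infty$. So $1<p<\infty$ and $\alpha=\beta=0$.

Fix $j$, and take $f_i=E_{\xi_{ij}}$ for $N$ values of $i$ with $(i,j)\in\Gamma$. Then \eqref{eq:mean} gives $N^{1/2}\lesssim N^{1/q_1}$. Next, fix $i$, and take $f_i=\sum_j\pm E_{\xi_{ij}}$ for $N$ values of $j$ with $(i,j)\in\Gamma$. We choose them so far apart that $f_i*\phi_j^B=\pm E_{\xi_{ij}}$. Averaging \eqref{eq:mean} over the signs gives $N^{1/q_2}\lesssim N^{1/2}$. Hence $q_1\le2\le q_2$.

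\textbf{Step 3.} \emph{(The conditions $(\mathrm b_\pm)$.)} In the remaining case, we show $(+)$ and $(-)$. There is nothing to prove unless one of $\gamma_\pm$ is critical. Then $\gamma_-<\gamma_+$, and $\Lambda_p<0$ on $(\gamma_-,\gamma_+)$ by convexity.

If $\gamma_+$ is critical, it follows that $\beta>\kappa\sigma_p\ge0$. Since $w_z\gtrsim b^{\beta(j-j_i^+)}$ for $j\ge j_i^+$, Corollary \ref{cor:Gamma}(ii) gives $(\mathrm b_+)$. If $\gamma_-$ is critical, then $\beta<\sigma_p$ by convexity. Since $w_z\gtrsim b^{(\sigma_p-\beta)(j_i^--j)}$ for $j\le j_i^-$, we obtain $(\mathrm b_-)$.

\textbf{Step 4.} \emph{(If $\gamma_+$ is critical and $p=\infty$, then $q_2=\infty$.)} Take a chain on $\gamma_+$, and let $m:=j_\ell^+$. For large $\ell$, all $i$ in the chain satisfy $(i,m)\in\Gamma$. For $z$ in the chain, put
\[
 f_i:=v_{im}^{-1}E_{\xi_z}\cdot(\chi_i^A*\chi_m^B).
\]
Since $c_0$ is small and $j\ge m$, this family is admissible and $f_i*\phi_j^B=f_i$. By \eqref{eq:pos}, we have $|f_i|\gtrsim1$ on $B^{-m}\BB$. So the left-hand side of \eqref{eq:master} is $\gtrsim N^{1/q_2}$. The right-hand side is bounded by Lemma \ref{lem:column}, because $|f_i|\lesssim k_{im}/v_{im}$.

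\textbf{Step 5.} \emph{(If $\gamma_+$ is critical, then $\beta>\kappa\sigma_{q_2}$.)} By Steps 3 and 4, we may assume that $q:=q_2<\min\{1,p\}$ and $p<\infty$. Suppose that $\beta\le\kappa\sigma_q$. Then $\Lambda_q\ge0$ to the left of $\gamma_+$. Fix $K\in\N$. For large $i$, the points $z=(i,j)$ with $j_i^+-K<j\le j_i^+$ lie in $\Gamma$. They satisfy $u_ze_z^{\sigma_q}\gtrsim1$, with a constant independent of $K$. By $(\mathrm b_+)$, they also satisfy $A^iD_z\subseteq C_K\BB$.

For $H\in\N$, let $f_i:=\sum_{n\in\Z^d}\phi(A^i\cdot-Hn)$. Then
\[
 f_i*\phi_j^B=a^{-i}\sum_{n\in\Z^d}\phi_z(\cdot-HA^{-i}n).
\]
On $cD_z$, the term $n=0$ has modulus $\gtrsim1/e_z$ by \eqref{eq:pos}. The other terms contribute $\lesssim e_z^{-1}\sum_{n\ne0}(H|n|/C_K)^{-L}$. So if $H$ is large depending on $K$, then
\[
 u_z^q\,\mean(|f_i*\phi^B_j|^q)\gtrsim u_z^q\,e_z^{-q}\,e_zH^{-d}\gtrsim H^{-d}.
\]
Use $H^d$ large values of $i$ whose ranges of $j$ are disjoint. Lemma \ref{lem:comb}, with $h_i=1$ and $\delta_i=H^{-d}$, gives $K^{1/q}\lesssim1$. This is false for large $K$. Together with Steps 1, 3 and 4, this proves $(+)$.

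\textbf{Step 6.} \emph{(If $\gamma_-$ is critical, then $q_2\ge\min\{1,p\}$.)} Let $z\in\Gamma$ and $\delta\in[1/e_z,1]$. Choose $\vartheta\in[0,1]$ such that the numbers $n_k:=\max\{1,s_k\}^\vartheta$ have product $1/\delta$. In orthonormal coordinates with $|M_z^*\eta|^2=\sum_ks_k^2\eta_k^2$, let $\LL_i:=\prod_k(n_k/(5R))\Z$. Define
\[
 f_i(x):=h_iE_{\xi_z}(x)\sum_{y\in\LL_i}\chi(A^ix-y).
\]
The frequencies of $f_i$ are of the form $\xi_z+(A^*)^i\eta$, with $\eta$ in the dual lattice and $|\eta|\le c_0$. If $\eta_k\ne0$, then $|\eta_k|\ge5R/n_k$. This forces $n_k>1$, hence $s_k\ge n_k$, and so $|M_z^*\eta|\ge5R$. Such frequencies are annihilated by $\widehat{\phi_j^B}$. Therefore,
\[
 f_i*\phi_j^B=(5R)^d\,h_i\,\delta\,E_{\xi_z}.
\]
Now take a chain on $\gamma_-$. Since $\gamma_-<\gamma_+$, we have $e_z\gtrsim e_z^0\to\infty$ as $\ell\to\infty$. So we may assume that $e_z\ge N$ on the chain. If $p\ge1$, use Lemma \ref{lem:comb} with $\delta_i=1/N$ and $h_i=1$. This gives $N^{1/q_2-1}\lesssim1$. If $p<1$, use it with $\delta_i=1/e_z$ and $h_i=e_z^{1/p}$. Then $u_zh_i\delta_i=w_z\asymp1$, and we get $N^{1/q_2}\lesssim N^{1/p}$.

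\textbf{Step 7.} \emph{(If $\gamma_-$ is critical and $p=1$, then $q_1\le1$.)} Take a chain on $\gamma_-$. For large $\ell$, all its points $z=(i,j)$ satisfy $(\ell,j)\in\Gamma$. The functions $f_i:=E_{\xi_z}\chi_\ell^A$ form an admissible family of norm $\asymp N^{1/q_1}$. The Fourier transform of $f_i*\phi^B_j$ is nonnegative, supported in $\xi_z+5RD_{\ell j}^\circ$, and $\gtrsim1$ on $\xi_z+cD_{\ell j}^\circ$. By \eqref{eq:pos}, we have $S_j\gtrsim v_{\ell j}\one_{cD_{\ell j}}$. Thus \eqref{eq:nest} and \eqref{eq:master} give $N\lesssim N^{1/q_1}$. Together with Steps 1, 3 and 6, this proves $(-)$.
\end{proof}

\subsection{Proof of the main theorems}
Theorem \ref{thm:diff} follows from Propositions \ref{prop:suffdiff} and \ref{prop:weight}. Theorem \ref{thm:same} follows from Propositions \ref{prop:suffsame} and \ref{prop:necsame}.

\begin{proof}[Proof of Theorem \ref{thm:class}]
Coarse equivalence is symmetric, so Theorem \ref{thm:same} shows that (iii) implies (ii). Clearly, (ii) implies (i). Suppose that (i) holds and (iii) fails. Then $(+)$ and $(-)$ hold with $\alpha=\beta$. If $\gamma_\pm=1$, there is equality in $(+)$. So $(\mathrm b_+)$ holds, which contradicts Corollary \ref{cor:Gamma}(iii). If $\gamma_-<1<\gamma_+$, then $(-)$ gives $\alpha\ge\sigma_p\ge0$, while $(+)$ gives $\alpha\le0$. Thus $\alpha=\beta=0$, and there is equality in $(+)$. But this requires $\beta>0$, a contradiction.
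\end{proof}

\appendix
\section{Postponed proofs}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(i) We use the classical pointwise inequality
\[
 (f_i^*)^t\lesssim a^i\int|f_i(\cdot-y)|^t(1+|A^iy|)^{-Lt}\,dy,\qquad 0<t<\infty .
\]
It follows by rescaling from the isotropic inequality for band-limited distributions; see \cite{Ry}. For $p<\infty$, take $t<\min\{p,q\}$ and apply the Fefferman-Stein inequality. The case $p=q=\infty$ is trivial. For $q<p=\infty$, take $t=q$. By \eqref{eq:k},
\[
 \fint_{x+A^{-\ell}\BB}\sum_{i\ge\ell}(f_i^*)^q\lesssim\Big(k_\ell^A*\sum_{i\ge\ell}|f_i|^q\Big)(x)\lesssim\|(f_i)\|_{A,\infty,q}^q .
\]
Since $|f_i(x)|\lesssim f_i^*$ on $x+A^{-i}\BB$, the bound for $\|f_i\|_p$ follows as well.

(ii), (iii) In (ii), we have $|f_i*\varphi^A_m|\lesssim f_i^*$ for $|i-m|\le C$, and the convolution vanishes otherwise. In (iii), we have $|f*\phi_i^A|\lesssim\sum_{|m-i|\le C}(f*\varphi_m^A)^*$. So both claims follow from (i). For $p=\infty$, the bounded shift of the index adds boundedly many terms to each average, and these are controlled by their supremum norms.

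(iv) Monotonicity in $q$ is clear for $p<\infty$. For $p=\infty$, it follows from the bound on supremum norms in (i). By (i), we also have $\|f*\varphi_i^A\|_\infty\lesssim a^{i(1/p-\alpha)}\|f\|_{\F^\alpha_{p,q}(A)}$. The Littlewood-Paley pieces of a Schwartz function decay in $L^1$ faster than any geometric sequence. Hence $\F^\alpha_{p,q}(A)$ embeds continuously into $\mathcal S'$, and it is complete by Fatou's lemma. The closed graph theorem now shows that \eqref{eq:incl} is continuous, as in \cite[Section 5.2]{VV}.
\end{proof}

\end{document}
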